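\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{defini}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\res}{\mathord{\upharpoonright}}

\title[On the complexity of having an $IPA$]{On the complexity of having a model of Peano Arithmetic as an integer part}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A countable non-Archimedean real closed field has an integer part satisfying Peano Arithmetic exactly when it is recursively saturated. Marker, Schmerl and Steinhorn asked for a characterization in the uncountable case. We show that there is none of lower complexity than the definition. If $\kappa=\kappa^{<\kappa}$ is uncountable and not weakly compact, for instance if $\kappa=\aleph_1$ and $CH$ holds, then the fields of cardinality $\kappa$ with such an integer part form a complete analytic class. As applications, we obtain the same result for the real closed fields that admit an exponential, and for the value groups and the order types of models of Peano Arithmetic.
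\end{abstract}

\maketitle

\section{Introduction}

\noindent
We write $RCF$ for the theory of real closed fields and $PA$ for Peano Arithmetic. The fragment $I\Delta_0+EXP$ of $PA$ has induction for bounded formulas and an axiom saying that $2^x$ is total.

\begin{defini}
An \emph{integer part} of an ordered field $K$ is a discretely ordered subring $Z$ such that the intervals $[z,z+1)$, $z\in Z$, cover $K$. We say that $Z$ \emph{satisfies} a theory of arithmetic if $Z^{\geq0}$ does. As in \cite{CDK}, an integer part satisfying $PA$ is an $IPA$, and a non-Archimedean real closed field that has one is an $IPA$-$RCF$.
\end{defini}

By Shepherdson's theorem \cite{S}, the ring associated with any model of open induction is an integer part of its real closure. D'Aquino, Knight and Starchenko \cite{DKS} proved that a countable non-Archimedean real closed field is an $IPA$-$RCF$ if and only if it is recursively saturated. Je\v{r}\'abek and Ko\l odziejczyk \cite{JK} showed that much weaker integer parts already imply recursive saturation.

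Marker, Schmerl and Steinhorn \cite{MSS} asked whether the uncountable $IPA$-$RCF$s have a natural characterization, and they excluded two candidates. No fixed degree of saturation is sufficient, and resplendence is not necessary. Carl, D'Aquino and Kuhlmann \cite{CDK} found a necessary condition on the value group and showed that it is not sufficient. These results dispose of particular criteria. Our aim is to exclude every criterion that is simpler than the definition, in the following standard sense (see \cite{MV,FHK}).

\begin{defini}
Let $\kappa=\kappa^{<\kappa}$ be uncountable, and call a set \emph{small} if it has cardinality less than $\kappa$. The structures with universe $\kappa$ in a given countable language form a topological space, in which a basic open set prescribes a small part of the atomic diagram. The spaces $2^\kappa$ and $\kappa^\kappa$ are topologized in the same way. The \emph{Borel} sets are generated from the open sets by complements and unions of $\kappa$ sets. A subset of such a space $X$ is \emph{analytic} if it is the projection of a closed subset of $X\times\kappa^\kappa$. It is \emph{complete analytic} if, moreover, every analytic subset of $2^\kappa$ is its preimage under a Borel map.
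\end{defini}

Classes defined by a sentence of $L_{\kappa^+,\kappa}$ are Borel, and Borel sets are analytic. The reducts of the models of a countable theory form an analytic class. The complement of a complete analytic set is not analytic. Our main result is the following.

\begin{thm}\label{main}
Let $\kappa=\kappa^{<\kappa}$ be uncountable and not weakly compact. The class of $IPA$-$RCF$s of cardinality $\kappa$ is complete analytic. This remains true if $PA$ is replaced by any consistent theory containing $I\Delta_0+EXP$.
\end{thm}

So in cardinality $\kappa$ the $IPA$-$RCF$s cannot be characterized by saturation properties, by an $L_{\kappa^+,\kappa}$-sentence, or by any other Borel condition. Nor can they be characterized by the absence of an obstruction, if an obstruction is a subset of the field or a relation on it with a Borel description. The hypothesis holds for $\kappa=\aleph_1$ under $CH$, and for all successor cardinals under $GCH$. Hence no characterization of these kinds for the uncountable fields is provable in $ZFC$, if $ZFC$ is consistent.

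We derive Theorem \ref{main} from a more precise statement. A \emph{tree} is a non-empty subset $T$ of $2^{<\kappa}$ closed under initial segments. A \emph{branch} of $T$ is an element of $2^\kappa$ whose proper initial segments lie in $T$. The \emph{rank} of a real closed field is the value set of its value group.

\begin{thm}\label{reduction}
Let $\kappa=\kappa^{<\kappa}$ be uncountable. There are a real closed field $K_\infty$ and a Borel map $T\mapsto K_T$, from trees to non-Archimedean real closed fields of cardinality $\kappa$, with these properties.
\begin{enumerate}
\item $K_\infty$ expands to a model of every consistent countable theory containing $RCF$.
\item If $T$ has a branch, then $K_T\cong K_\infty$.
\item If $T$ has no branch, then the rank of $K_T$ is not isomorphic to the negative cone of any ordered abelian group.
\end{enumerate}
\end{thm}

The link with arithmetic is the key idea of \cite{CDK}: the exponential function of an integer part identifies the rank with the negative cone of the value group. Consequently every interval of the rank contains a copy of a final segment of the rank. We use this condition as a test for branches. The final segments of the rank of $K_T$ always contain monotone sequences of length $\kappa$, while a certain interval contains one only if $T$ has a branch. The main work is to show that a single branch suffices to produce an $IPA$. This is done in Section \ref{section3}.

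Theorem \ref{reduction} also applies to exponential fields and to order types of models of $PA$, see Corollaries \ref{expfields} and \ref{orders}. Characterizing these order types is an old problem \cite{BK,GL}. Cherlin asked for a proof that they form a complicated class \cite[Introduction]{Sh}, and Corollary \ref{orders} provides one.

Several ingredients have earlier sources. Building linear orders from a tree, so that a branch yields an isomorphism, goes back to Hyttinen and Tuuri \cite{HT}. It is used in \cite{FHK} to bound the complexity of isomorphism relations from below. Increasing unions of power series fields, and power series with small supports, are used to construct exponential fields in \cite{K} and \cite{KS}. Lemma \ref{independence} adapts the method of separated bases over a maximal field \cite{Ba,HHM}.

We leave two questions open. Our proof does not cover weakly compact $\kappa$, or cardinals with $\kappa^{<\kappa}>\kappa$. Does Theorem \ref{main} hold in the weakly compact case? Also, the fields in Theorem \ref{reduction}(3) admit no exponential. Does the class of $IPA$-$RCF$s remain complete when only exponential fields are allowed as inputs?

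\section{Preliminaries on valuations and chains}\label{section2}

\noindent
From now on $\kappa=\kappa^{<\kappa}$ is uncountable. In particular, $\kappa$ is regular and $2^{\aleph_0}\leq\kappa$. A \emph{chain} is a linearly ordered set. A \emph{$\kappa$-sequence} is a strictly increasing or strictly decreasing sequence of length $\kappa$. In a chain without $\kappa$-sequences, every weakly monotone sequence of length $\kappa$ is eventually constant.

The natural valuation of an ordered abelian group sends a non-zero element to its Archimedean class, and $0$ to $\infty$. Larger classes receive smaller values.

\smallskip
\noindent{\bf Notations.} Let $K$ be a real closed field.

\noindent $v$ is its natural valuation, $R_v$ the valuation ring, and $G(K)$ the value group.

\noindent $w$ is the natural valuation of $G(K)$, and $\Gamma(K)$ is its value set, the rank of $K$.

\noindent $\rk(x):=w(v(x))\in\Gamma(K)\cup\{\infty\}$ for $x\neq0$.

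\noindent $E\langle A\rangle$ is the real closure of $E(A)$ in $K$, for a subfield $E$ and a subset $A$.

\smallskip
For $x,y\geq2$ we have $\rk(x)<\rk(y)$ if and only if $x>y^n$ for all $n\in\mathbb N$. Each $\gamma\in\Gamma(K)\cup\{\infty\}$ equals $\rk(x)$ for some $x\geq2$, which we call a \emph{representative} of $\gamma$. For a subfield $E$ we regard $\Gamma(E)$ as a subset of $\Gamma(K)$.

We need the following consequence of \cite[Theorem 3]{CDK} and its version for $I\Delta_0+EXP$, proved in the same paper.

\begin{thm}\label{cdk}
Let $K$ be a non-Archimedean real closed field with an integer part $Z$ satisfying $I\Delta_0+EXP$. Then $Z/\Z\cong G(K)$ as ordered groups, and $\Gamma(K)\cong G(K)^{<0}$ as chains.
\end{thm}

Indeed, $z\mapsto-v(2^z)$ is an order preserving homomorphism from $Z$ onto $G(K)$ with kernel $\Z$. Moreover $Z/\Z\cong K/R_v$, and the value set of $K/R_v$ is $G(K)^{<0}$. The isomorphism $\Gamma(K)\cong G(K)^{<0}$ also exists whenever $K$ admits an exponential, that is, an isomorphism $(K,+,<)\cong(K^{>0},\cdot,<)$; see \cite[Chapter 1]{K}.

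\begin{lemma}\label{narrow}
Let $E$ be a real closed field.
\begin{enumerate}
\item If $\Gamma(E)$ is small, then neither $G(E)$ nor $E$ contains a $\kappa$-sequence.
\item For any subset $A$ of a real closed extension, $|\Gamma(E\langle A\rangle)\setminus\Gamma(E)|\leq|A|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) It suffices to show that an ordered abelian group has no $\kappa$-sequence if its value set has none. Suppose that $(a_i)_{i<\kappa}$ is increasing. For fixed $i$, the value of $a_j-a_i$ is weakly decreasing in $j>i$, so it is eventually equal to some $\gamma_i$. The $\gamma_i$ are weakly increasing, so they are eventually equal to some $\gamma$. After passing to a subsequence, all differences $a_j-a_i$ with $i<j$ have value $\gamma$. The elements $a_j-a_0$ then give a $\kappa$-sequence in the Archimedean component at $\gamma$. This is impossible, since the component embeds in $\R$.

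(2) Representatives of distinct new points of the rank have values that are $\mathbb Q$-linearly independent over $G(E)$. So they are algebraically independent over $E$.
\end{proof}

\begin{defini}
For a chain $\Gamma$, let $H(\Gamma)$ be the lexicographically ordered group of functions $\Gamma\to\R$ with well-ordered support. Let $\HH(\Gamma):=\R((H(\Gamma)))$ be the field of power series $\sum_g f(g)t^g$ with well-ordered support in $H(\Gamma)$. An inclusion of chains induces inclusions of these groups and fields. Put
$$\HH_\kappa(\Gamma):=\bigcup\{\HH(\Delta):\Delta\subseteq\Gamma\text{ small}\}.$$
\end{defini}

This is a real closed field of rank $\Gamma$. By Lemma \ref{narrow}(1), it consists of the series with small support in which every exponent has small support. So it has cardinality $\kappa$ when $|\Gamma|=\kappa$.

We call a chain an \emph{$\eta$-set} if for all small, possibly empty, subsets $X<Y$ there is a point strictly between $X$ and $Y$. We use three classical facts.
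\begin{enumerate}
\item[(F1)] Any two $\eta$-sets of cardinality $\kappa$ are isomorphic. One of them is $\{-1,1\}^{<\kappa}$, ordered lexicographically after padding with zeros (Hausdorff).
\item[(F2)] A real closed field is $\kappa$-saturated if and only if it is an $\eta$-set. Any two such fields of cardinality $\kappa$ are isomorphic \cite{EGH}.
\item[(F3)] If $\Gamma$ is an $\eta$-set, then so is $\HH_\kappa(\Gamma)$ \cite{Al}.
\end{enumerate}

\begin{defini}
Let $\Gamma$ be a chain, and let $\Gamma^\infty$ be $\Gamma$ with a last element $\infty$ added. A \emph{cut} of $\Gamma$ is a partition of $\Gamma^\infty$ into non-empty sets $L<R$. The cut is \emph{small} if $L$ has a small cofinal subset or $R$ has a small coinitial subset.

A chain $\Gamma'\supseteq\Gamma$ is a \emph{small extension} of $\Gamma$ if every point of $\Gamma'\setminus\Gamma$ realizes a small cut of $\Gamma$. The set of realizations of a small cut is called a \emph{piece}. We call $\Gamma'$ a \emph{hull} of $\Gamma$ if, in addition, $|\Gamma'|=\kappa$ and the piece of every small cut is an $\eta$-set.
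\end{defini}

A chain of cardinality $\kappa$ has $\kappa$ small cuts. So it has a hull, and by (F1) the hull is unique up to isomorphism over the chain.

\begin{rem}\label{intervals}
A cut is small if and only if some small subset of $\Gamma^\infty$ meets every interval $[a,c]$ with $a\in L$ and $c\in R$. It follows that a small extension of a small extension is a small extension.
\end{rem}

\begin{lemma}\label{hull}
Let $\Gamma''$ be a hull of $\Gamma'$.
\begin{enumerate}
\item If $\Gamma'$ has coinitiality $\kappa$, then $\Gamma''$ is an $\eta$-set.
\item If $\Gamma'$ is a small extension of $\Gamma$, then $\Gamma''$ is a hull of $\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X<Y$ be non-empty subsets of $(\Gamma'')^\infty$. Assume that one of them is small and that $(X\cup Y)\setminus\Gamma'$ is small. We first show that some point lies strictly between them. We treat the case that $X$ is small; the other case is symmetric.

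If some piece $P$ contains a cofinal subset of $X$, take a point of $P$ between $X\cap P$ and $Y\cap P$. Otherwise let $L$ be the set of points of $\Gamma'$ that are at most some element of $X$. Then $L$ and $X$ are mutually cofinal, so $L$ is the lower half of a small cut. Its piece $P$ lies above $X$, and we take a point of $P$ below $Y\cap P$. In both cases the elements of $Y\setminus P$ lie above $P$, so the chosen point is as required.

(1) Let $X<Y$ be small subsets of $\Gamma''$. Add $\infty$ to $Y$. If $X$ is empty, add to it a point below $Y$, which exists because $\Gamma'$ is coinitial in $\Gamma''$. Now apply the first part.

(2) By Remark \ref{intervals}, $\Gamma''$ is a small extension of $\Gamma$. Let $(L,R)$ be a small cut of $\Gamma$, and let $X<Y$ be small sets of realizations. Either $L\cup X$ has a small cofinal subset, or $Y\cup R$ has a small coinitial subset. The first part gives a point between $L\cup X$ and $Y\cup R$.
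\end{proof}

\section{Expansions of power series fields}\label{section3}

\noindent
We show that an arbitrary first order structure on $\HH_\kappa(\Delta)$ can be extended along a hull of $\Delta$. When two fields have the same rank, an embedding of a subfield of one into the other is \emph{rank preserving} if it does not change $\rk$.

\begin{lemma}\label{independence}
Let $F=\HH_\kappa(\Delta)$ and $F_1=\HH(\Delta_1)$, where $\Delta_1\subseteq\Delta$ is small. Let $N$ and $N'$ be real closed extensions of $F$ with the same rank $\Delta'\supseteq\Delta$. Suppose that $F_1\subseteq E\subseteq N$, where $E$ is real closed and $\Gamma(E)\cap\Delta=\Delta_1$. Then every rank preserving embedding $\tau\colon E\to N'$ over $F_1$ extends to a rank preserving embedding $F\langle E\rangle\to N'$ over $F$.
\end{lemma}

\begin{proof}
Write $G(F)=H(\Delta_1)\oplus C$, where $C$ consists of the elements whose support avoids $\Delta_1$. If $0\neq g\in C$, then $w(g)\notin\Gamma(E)$. So for non-zero $e\in E$ the elements $v(e)$ and $g$ have different $w$-values, and the one with the smaller $w$-value determines the sign and the $w$-value of their sum. Hence $G(E)\cap C=0$, and
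$$v(e)+g\longmapsto v(\tau e)+g\qquad(0\neq e\in E,\ g\in C)$$
is an embedding of ordered groups which preserves $w$.

For $f\in F$ and $g\in C$ put $f_g:=\sum_{h\in H(\Delta_1)}f(h+g)t^h\in F_1$. The map $f\mapsto f_g$ is $F_1$-linear. We claim that every finite-dimensional $F_1$-subspace of $F$ has a basis $m_1,\dots,m_k$ whose values $g_i=v(m_i)$ are distinct elements of $C$. We construct it inductively, so that also $(m_i)_{g_i}=1$ and $(m_j)_{g_i}=0$ for $i<j$. Given $f$ outside the span of $m_1,\dots,m_k$, subtract multiples of $m_1,\dots,m_k$ in turn to achieve $f_{g_i}=0$ for all $i\leq k$. Then $v(f)\in H(\Delta_1)+g$ for some $g\in C$ different from all $g_i$. Take $m_{k+1}:=f/f_g$.

Every element of $E\otimes_{F_1}F$ can be written as $\sum_i e_i\otimes m_i$ with such a basis. The non-zero terms of $\sum_i e_im_i\in N$ have distinct values $v(e_i)+g_i$. So this sum has the sign and the value of its dominant term. By the first paragraph, the term with the same index dominates in $\sum_i\tau(e_i)m_i\in N'$, and it has the same sign. Thus $\sum_i e_im_i\mapsto\sum_i\tau(e_i)m_i$ is a well-defined embedding of ordered rings. It extends to $F\langle E\rangle$.

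The value group of $F\langle E\rangle$ is $G(E)\oplus C$, since this group is divisible. On it the extension induces the map displayed above. So the extension is rank preserving.
\end{proof}

\begin{thm}\label{extension}
Let $\Delta$ be an $\eta$-set of cardinality $\kappa$, and let $\Delta'$ be a hull of $\Delta$. Every expansion of $\HH_\kappa(\Delta)$ to a countable language has an elementary extension whose underlying ordered field is $\HH_\kappa(\Delta')$.
\end{thm}

\begin{proof}
Put $F:=\HH_\kappa(\Delta)$ and $N':=\HH_\kappa(\Delta')$. Both fields are $\kappa$-saturated, by Lemma \ref{hull}(1), (F2) and (F3). We may assume that the given expansion of $F$ has Skolem functions. The plan is to build an elementary extension $N$ from types that are finitely satisfiable in small sets, and then to show that the field $N$ is isomorphic to $N'$ over $F$.

We define a continuous elementary chain $(F_\alpha)_{\alpha<\kappa}$ in the expanded language, with $F_0=F$. At step $\alpha$ we are given a small non-empty set $P_\alpha\subseteq F_\alpha$ with no greatest element. Choose an ultrafilter on $P_\alpha$ containing its non-empty final segments. The formulas over $F_\alpha$ that hold on a set in the ultrafilter form a complete type. Let $F_{\alpha+1}$ be the Skolem hull of $F_\alpha$ and a realization $c_\alpha$ of this type. Then $c_\alpha$ lies \emph{just above} $P_\alpha$: it is above $P_\alpha$ and below every upper bound of $P_\alpha$ in $F_\alpha$.

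Let $N$ be the union of the chain, so that $|N|=\kappa$. Since $\kappa^{<\kappa}=\kappa$, we can arrange that every small non-empty subset of $N$ with no greatest element occurs as $P_\alpha$ for unboundedly many $\alpha$. Changing signs, we also obtain elements just below the small non-empty sets with no least element.

\medskip
\noindent\emph{Claim $1$}: For each small $A\subseteq N$ there is a small $X\subseteq F$ such that every formula over $F$ satisfied by a tuple from $A$ is satisfied by a tuple from $X$.

By regularity it suffices to treat one finite tuple $\bar a$ from $F_\alpha$, and we use induction on $\alpha$. Only the successor step needs an argument. Write $\bar a=h(c_\alpha,\bar b)$, where $h$ is a tuple of Skolem terms and $\bar b$ is from $F_\alpha$. A formula over $F$ satisfied by $\bar a$ is satisfied by $h(p,\bar b)$ for some $p\in P_\alpha$. These tuples lie in $F_\alpha$. The union of their small sets is small and serves for $\bar a$.

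\medskip
\noindent\emph{Claim $2$}: The field $N$ is $\kappa$-saturated, and $\Gamma(N)$ is a hull of $\Delta$.

Small subsets of $F$ are bounded in $F$. So Claim 1 shows that $F$ is cofinal in $N$, and small subsets of $N$ are bounded as well. Let $X<Y$ be small non-empty subsets of $N$. If $X$ has no greatest element, an element just above $X$, added at a late enough step, separates them. The case that $Y$ has no least element is similar. In the remaining case take a midpoint. So $N$ is an $\eta$-set.

Let $x\geq2$ represent a point of $\Gamma(N)\setminus\Delta$, and let $X$ be given by Claim 1 for $\{x\}$. Since $F$ is cofinal, $\rk(x)$ realizes a cut of $\Delta$. Suppose that $a<\rk(x)<c$ with $a,c\in\Delta^\infty$, and take representatives $f_a,f_c\in F$. Then $f_c<x<f_a$. Some element of $X$ satisfies the same inequalities, and its rank lies in $[a,c]$. By Remark \ref{intervals} the cut is small.

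Now let $(L,R)$ be a small cut of $\Delta$, and let $X<Y$ be small sets of realizations in $\Gamma(N)$. Consider only steps $\alpha$ at which $F_\alpha$ contains representatives $f_\gamma$ of all $\gamma\in\Delta^\infty\cup X\cup Y$. Suppose first that $L\cup X$ has a small cofinal subset $S$. Take $c$ just below $\{f_\gamma^{1/n}:\gamma\in S,\ n\geq1\}$. Then $\rk(c)>S$. For $\delta\in Y\cup R$, all powers of $f_\delta$ are lower bounds of this set in $F_\alpha$, so they are below $c$. Hence $\rk(c)<\delta$. Otherwise $Y\cup R$ has a small coinitial subset $S$. We then take $c$ just above $\{f_\gamma^n:\gamma\in S,\ n\geq1\}$ and argue in the same way. In both cases $L\cup X<\rk(c)<Y\cup R$. This proves the claim.

\medskip
By the uniqueness of hulls we may identify $\Gamma(N)$ with $\Delta'$.

\medskip
\noindent\emph{Claim $3$}: For each small subset $A$ of $N$ or of $N'$, there is a small $\Delta_1\subseteq\Delta$ with $\Gamma(\HH(\Delta_1)\langle A\rangle)\cap\Delta=\Delta_1$.

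If $A\subseteq N'$, choose a small $\Delta_2\subseteq\Delta'$ with $A\subseteq\HH(\Delta_2)$, and put $\Delta_1:=\Delta_2\cap\Delta$.

If $A\subseteq N$, choose $\Delta_1$ so that $\HH(\Delta_1)$ contains the set $X$ from Claim 1. Let $y\geq2$ be an element of $\HH(\Delta_1)\langle A\rangle$ whose rank lies in $\Delta$, and let $f\in F$ represent this rank. Then $f^{1/n}<y<f^n$ for some $n$. Write $y=h(\bar a)$, where $\bar a$ is from $A$ and $h$ is semialgebraic over $\HH(\Delta_1)$. By Claim 1 there is a tuple $\bar x$ from $X$ with $f^{1/n}<h(\bar x)<f^n$. Since $h(\bar x)\in\HH(\Delta_1)$, the rank of $f$ lies in $\Delta_1$.

\medskip
\noindent\emph{Claim $4$}: Let $A\subseteq N$ be small, and let $\sigma\colon F\langle A\rangle\to N'$ be a rank preserving embedding over $F$. For each $x\in N$, $\sigma$ extends to a rank preserving embedding of $F\langle A,x\rangle$. The same holds with $N$ and $N'$ interchanged.

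Choose $\Delta_1$ for $A\cup\{x\}$ by Claim 3. Put $E_0:=\HH(\Delta_1)\langle A\rangle$ and $E:=E_0\langle x\rangle$. We may assume that $x\notin E_0$. By Lemma \ref{narrow}(2), $\Gamma(E_0)$ is small and $\Gamma(E)$ has at most one further point. We extend $\sigma\res E_0$ to a rank preserving embedding $\tau\colon E\to N'$.

Suppose that $\Gamma(E)=\Gamma(E_0)$. By Lemma \ref{narrow}(1), the position of $x$ in the order of $E_0$ is determined by a small set of inequalities. By saturation their images under $\sigma$ have a common solution in $N'$, which we take as $\tau(x)$. This embedding is rank preserving, because every point of $\Gamma(E)$ has a representative in $E_0$.

Suppose instead that $\Gamma(E)=\Gamma(E_0)\cup\{\gamma\}$ with $\gamma$ new. Choose representatives $y\in E$ and $y'\in N'$ of $\gamma$. Then $E=E_0\langle y\rangle$. The positions of $y$ over $E_0$ and of $y'$ over $\sigma(E_0)$ are both determined by the position of $\gamma$ over $\Gamma(E_0)$. So we can put $\tau(y):=y'$.

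By Lemma \ref{independence}, $\tau$ extends to a rank preserving embedding of $F\langle A,x\rangle$ over $F$. It agrees with $\sigma$ on $F$ and on $A$, so it extends $\sigma$. We used only saturation and Claim 3, and these hold for both $N$ and $N'$. This proves the claim.

\medskip
Starting from the identity of $F$, a back-and-forth construction of length $\kappa$ now gives a field isomorphism $N\to N'$ over $F$. We transport the additional structure of $N$ along it.
\end{proof}

\begin{defini}\label{kinfty}
Let $\Delta_0$ be an $\eta$-set of cardinality $\kappa$, and let $\Delta_{n+1}$ be a hull of $\Delta_n$ for each $n\in\mathbb N$. Put $K_\infty:=\bigcup_n\HH_\kappa(\Delta_n)$.
\end{defini}

Each $\Delta_n$ is an $\eta$-set by Lemma \ref{hull}(1). By (F1) and the uniqueness of hulls, the isomorphism type of $K_\infty$ does not depend on the choices made.

\begin{corollary}\label{expandable}
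$K_\infty$ expands to a model of every consistent countable theory $\Theta$ containing $RCF$.
\end{corollary}

\begin{proof}
Since $\kappa^{<\kappa}=\kappa$, $\Theta$ has a saturated model of cardinality $\kappa$. By (F2) and (F3) we may assume that its underlying field is $\HH_\kappa(\Delta_0)$. Theorem \ref{extension} extends it to an elementary chain with underlying fields $\HH_\kappa(\Delta_n)$. The union of this chain is a model of $\Theta$.
\end{proof}

\section{Real closed fields built from trees}\label{section4}

\noindent
For a tree $T$, let $B_T$ be the set of sequences $u\in(\Z\setminus\{0\})^{<\kappa}$ whose reduction modulo $2$ belongs to $T$. We order $B_T$ lexicographically, after padding all sequences with zeros. We write $B$ for the chain obtained from the full tree $2^{<\kappa}$.

\begin{lemma}\label{block}
Let $T$ be a tree.
\begin{enumerate}
\item If $T$ has no branch, then $B_T$ has no $\kappa$-sequence.
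\item If an initial segment of $B_T$ has no small cofinal subset, then its complement is non-empty and has no small coinitial subset. The symmetric statement holds for final segments.
\item If $T$ has a branch, then $B_T$ contains an $\eta$-set $Q$ with the following property. For each $u\in B_T$, some small subset of $Q$ meets every interval $[a,c]$ with $a,c\in Q$ and $a\leq u\leq c$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $u\mapsto-u$ reverses the order, so for (1) and (2) it suffices to consider an increasing sequence $(u_\xi)_{\xi<\kappa}$. By induction on $i<\kappa$, the first $i$ entries of $u_\xi$ are eventually constant. At successor steps we use that $\Z$ has no $\kappa$-sequence, and at limit steps that $\kappa$ is regular. Let $z\in\Z^\kappa$ be the limit. No entry of $z$ is $0$, since otherwise $u_\xi$ would be eventually constant. So $z$ modulo $2$ is a branch of $T$. This proves (1).

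The $u_\xi$ are cofinal in $\{u\in B_T:u<z\}$. For each $i<\kappa$, append to $z\res i$ a non-zero integer that is greater than $z(i)$ and has the same parity. The result is an element of $B_T$ above $z$ that first differs from $z$ at $i$. The elements of a small subset of $B_T$ all differ from $z$ before some fixed $i<\kappa$. Hence no small set is coinitial in $\{u\in B_T:u>z\}$. This proves (2).

For (3), let $b$ be a branch. Let $Q$ consist of the sequences $u$ with $u(i)=\pm1$ if $b(i)=1$ and $u(i)=\pm2$ if $b(i)=0$, for all $i$ below the length of $u$. This is an $\eta$-set by (F1). If $a\leq c$ are in $Q$, their longest common initial segment $d$ lies in $Q\cap[a,c]$. Every element of $[a,c]$ begins with $d$. So the initial segments of $u$ that lie in $Q$ form the required small set.
\end{proof}

\begin{defini}\label{kt}
Let $\Gamma_0=\{\gamma_\alpha:\alpha<\kappa\}$ be a chain with $\gamma_0>\gamma_1>\cdots$ strictly decreasing. Obtain $\Gamma_{n+1}$ from $\Gamma_n$ by inserting into each small cut $(L,R)$
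\begin{itemize}
\item a copy of $B_T$ if $\gamma_0\in R$,
\item a copy of $B$ if $\gamma_0\in L$.
\end{itemize}
Put $\Gamma_T:=\bigcup_n\Gamma_n$ and $K_T:=\bigcup_n\HH_\kappa(\Gamma_n)$.
\end{defini}

Each $\Gamma_n$ has cardinality $\kappa$, and $\Gamma_0$ is coinitial in it. So $K_T$ is a non-Archimedean real closed field of cardinality $\kappa$, with rank $\Gamma_T$.

\begin{lemma}\label{balanced}
If $(L,R)$ is a small cut of $\Gamma_n$, then $L$ has a small cofinal subset and $R$ has a small coinitial subset.
\end{lemma}

\begin{proof}
For $n=0$, $L$ has a greatest element and $R$ is small. Consider a small cut $(L,R)$ of $\Gamma_{n+1}$. If it splits an inserted copy, apply Lemma \ref{block}(2).

Otherwise let $(L_0,R_0)$ be its trace on $\Gamma_n$. If the trace were not small, then $L_0$ would be cofinal in $L$ and $R_0$ coinitial in $R$, so $(L,R)$ would not be small. Hence the trace is small. The copy inserted there is either a final segment of $L$, in which case $R_0$ is coinitial in $R$, or an initial segment of $R$, in which case $L_0$ is cofinal in $L$. By Lemma \ref{block}(2) the copy has small cofinality and small coinitiality. The induction hypothesis deals with the other half of the cut.
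\end{proof}

We can now prove the two theorems stated in the Introduction.

\begin{proof}[Proof of Theorem \ref{reduction}]
Part (1) is Corollary \ref{expandable}.

\medskip
\noindent\emph{Claim $1$}: If $T$ has a branch, then $K_T\cong K_\infty$.

In each copy of $B_T$ or $B$ inserted into $\Gamma_n$, choose an $\eta$-set $Q$ as in Lemma \ref{block}(3). Let $\Delta_n$ be the union of $\Gamma_n$ and these sets. Then $\Delta_n$ is a hull of $\Gamma_n$, and $\Gamma_n\subseteq\Delta_n\subseteq\Gamma_{n+1}$. Hence $K_T=\bigcup_n\HH_\kappa(\Delta_n)$. By Lemma \ref{hull}(1), $\Delta_0$ is an $\eta$-set.

We check that $\Gamma_{n+1}$ is a small extension of $\Delta_n$. Let $u\notin\Delta_n$ belong to the copy inserted into the cut $(L,R)$ of $\Gamma_n$, and let $Q$ be the set chosen in that copy. If $u$ lies between two points of $Q$, its cut over $\Delta_n$ is small by Lemma \ref{block}(3) and Remark \ref{intervals}. If $u>Q$, then $R$ is coinitial in the upper half of that cut. If $u<Q$, then $L$ is cofinal in the lower half. In these two cases the cut is small by Lemma \ref{balanced}.

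By Lemma \ref{hull}(2), $\Delta_{n+1}$ is a hull of $\Delta_n$. So $(\Delta_n)_n$ is as in Definition \ref{kinfty}.

\medskip
\noindent\emph{Claim $2$}: If $T$ has no branch, then $\Gamma_T$ is not the negative cone of an ordered abelian group.

Let $J$ be the interval $(\gamma_1,\gamma_0)$ of $\Gamma_T$. We show by induction that $J\cap\Gamma_n$ has no $\kappa$-sequence. For $n=0$ this set is empty. Suppose that $(u_\xi)$ is a $\kappa$-sequence in $J\cap\Gamma_{n+1}$. The copies inserted in $J$ are copies of $B_T$, so by Lemma \ref{block}(1) none contains $\kappa$ terms. After thinning out, none contains two terms. For each even $\xi$, choose a point of $\Gamma_n$ in the closed interval with endpoints $u_\xi$ and $u_{\xi+1}$. These points form a $\kappa$-sequence in $J\cap\Gamma_n$, a contradiction. Since $\kappa$ is regular and uncountable, $J$ itself has no $\kappa$-sequence.

On the other hand, a copy of $B$ is inserted above all of $\Gamma_n$, for every $n$. So every non-empty final segment of $\Gamma_T$ contains an $\eta$-set, and hence a $\kappa$-sequence. But in the negative cone of an ordered abelian group, an interval $(a,b)$ is isomorphic to the final segment $(a-b,0)$. The claim follows.

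\medskip
\noindent\emph{Claim $3$}: The fields $K_T$ can be presented on $\kappa$ so that $T\mapsto K_T$ is Borel.

Let $V$ be the set of hereditarily small sets. It has cardinality $\kappa$, and we fix a well-ordering of it of type $\kappa$. Name a small cut $(L,R)$ by the first pair $(X,i)\in V$ such that either $i=0$ and $X$ is a cofinal subset of $L$, or $i=1$ and $X$ is a coinitial subset of $R$. Represent a point of $\Gamma_{n+1}\setminus\Gamma_n$ by the triple consisting of $n$, the name of its cut, and an element of $B$. Represent series and exponents by their restrictions to their supports. Then $\Gamma_T$ and $K_T$ are subsets of $V$.

For fixed $x,y\in V$, the conditions ``$x\in\Gamma_n$'' and ``$x<y$ in $\Gamma_n$'' define Borel sets of trees. This follows by induction on $n$. They are built from the conditions for smaller $n$ and the conditions ``$s\in T$'' by negations, and by conjunctions and disjunctions indexed by $V$.

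Whether given elements of $V$ belong to $K_T$, and which atomic formulas they satisfy, depends only on the traces of the chains $\Gamma_n$ on a small set. So these conditions are Borel too. Finally, enumerate $K_T$ according to the well-ordering of $V$. For each small $s\subseteq V$, the condition that $s$ is an initial segment of this enumeration is Borel. Hence so is each atomic fact about the resulting structure on $\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\Sigma$ be a consistent theory containing $I\Delta_0+EXP$. Let $\Theta$ say that the structure is a real closed field and that a new predicate is an integer part satisfying $\Sigma$. This theory is consistent by \cite{S}. Its reducts of cardinality $\kappa$ form an analytic class, and being non-Archimedean is a Borel condition.

If $T$ has a branch, then $K_T$ expands to a model of $\Theta$, by Theorem \ref{reduction}(1) and (2). If $T$ has no branch, it does not, by Theorem \ref{reduction}(3) and Theorem \ref{cdk}.

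It remains to recall why the set of trees with a branch is complete. As $\kappa$ is not weakly compact, $\kappa^\kappa$ is homeomorphic to $2^\kappa$ \cite{HN}. So any analytic set $A\subseteq2^\kappa$ is the projection of a closed set $C\subseteq2^\kappa\times2^\kappa$. For $x\in2^\kappa$, let $T_x$ consist of the empty sequence and all $y\res\alpha$ such that $(x\res\alpha,y\res\alpha)$ extends to a point of $C$. The map $x\mapsto T_x$ is continuous. Since $C$ is closed, $T_x$ has a branch if and only if $x\in A$.
\end{proof}

The same fields give further completeness results. In the next two corollaries, $\kappa$ is as in Theorem \ref{main}.

\begin{corollary}\label{expfields}
Among the real closed fields of cardinality $\kappa$, each of the following classes is complete analytic:
\begin{enumerate}
\item the fields that admit an exponential;
\item the fields that expand to a model of $Th(\R,\exp)$;
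\item the fields isomorphic to $K_\infty$.
\end{enumerate}
\end{corollary}

\begin{proof}
Each class is analytic and contains the fields isomorphic to $K_\infty$, by Corollary \ref{expandable}. All its members admit an exponential. So it contains $K_T$ exactly when $T$ has a branch, by Theorem \ref{reduction} and the remark following Theorem \ref{cdk}.
\end{proof}

\begin{corollary}\label{orders}
Each of the following classes of structures of cardinality $\kappa$ is complete analytic:
\begin{enumerate}
\item the ordered abelian groups isomorphic to the value group of an $IPA$-$RCF$;
\item the chains isomorphic to the order of a model of $PA$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem \ref{cdk} and \cite{S}, the groups in (1) are the groups $Z/\Z$, where $Z^{\geq0}$ is a model of $PA$ of cardinality $\kappa$. So both classes are analytic. The two maps used below are Borel by the coding in Claim 3 of the proof of Theorem \ref{reduction}.

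For (1), use $T\mapsto G(K_T)$. If $T$ has a branch, this group is in the class. Otherwise its value set $\Gamma_T$ is not isomorphic to its negative cone, so it is not.

For (2), let $L_T$ consist of $\mathbb N$ followed by copies of $\Z$ indexed by the reverse of $\Gamma_T$. The order of a model $Z^{\geq0}$ of $PA$ consists of $\mathbb N$ followed by copies of $\Z$ indexed by $(Z/\Z)^{>0}$, and this index chain is determined by the order. If $T$ has a branch and $Z$ is an $IPA$ of $K_T$, then Theorem \ref{cdk} gives $Z^{\geq0}\cong L_T$ as chains. Conversely, if $Z^{\geq0}\cong L_T$ for some model of $PA$, then $\Gamma_T\cong(Z/\Z)^{<0}$. So $T$ has a branch, by Theorem \ref{reduction}(3).
\end{proof}

We finish with a field whose lack of an $IPA$ cannot be detected from its countable sequences.

\begin{example}
Assume $CH$, let $\kappa=\aleph_1$, and let $S\subseteq\omega_1$ be stationary and co-stationary. Fix an injection $c\colon\omega_1\to2^\omega$. For each increasing continuous sequence $(\alpha_i)$ of countable length in $S$, form the concatenation of the $c(\alpha_i)$. Let $T$ be the tree of all initial segments of these concatenations. A branch of $T$ would enumerate a club contained in $S$. So $T$ has no branch, and $K_T$ has no $IPA$.

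The forcing of \cite{BHK} adds a club contained in $S$ without adding countable sequences of ground model elements. Under $CH$ it has cardinality $\aleph_1$, so it preserves all cardinals. In the extension $CH$ still holds, the definitions of $K_T$ and $K_\infty$ give the same fields as before, and $T$ has a branch. So there $K_T\cong K_\infty$, and $K_T$ has an $IPA$.

Satisfaction of $L_{\infty,\omega_1}$-sentences is absolute for such extensions. Hence, already in the ground model, $K_T$ and $K_\infty$ are $L_{\infty,\omega_1}$-equivalent fields of cardinality $\aleph_1$, and exactly one of them is an $IPA$-$RCF$.
\end{example}

\end{document}
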